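# Short proofs of Itoh's non-freeness theorems over cyclotomic $\mathbb Z_p$-extensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Itoh proved that certain Galois groups with restricted ramification over cyclotomic $\mathbb Z_p$-extensions are not free pro-$p$ groups. We give a short proof of his theorem on real quadratic fields, using one affine representation and one Kummer class. The proof needs no structure theory of Iwasawa modules, and it removes one of his hypotheses. We also give short proofs of the other four theorems stated in his introduction.

## 1. Results

Fix a prime $p$. For a number field $k$, let $k_\infty$ be its cyclotomic $\mathbb Z_p$-extension, with layers $k_n$. For a finite set $\Sigma$ of finite primes not above $p$, let $\mathcal X_\Sigma(k_\infty)$ be the Galois group of the maximal pro-$p$ extension of $k_\infty$ unramified outside the primes above $\Sigma$. Infinite primes are required to be unramified.

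Let $X_\Sigma(k_\infty)$ be the abelianization of this group. We omit $\Sigma$ when it is empty. Put $\lambda(k)=\operatorname{rank}_{\mathbb Z_p}X(k_\infty)$, and write $d(G)$ for the minimal number of generators of a pro-$p$ group $G$.

Itoh [It] states five theorems in his introduction. The hardest is Theorem 1.4.2. It is the following statement under the extra hypothesis that the ray class numbers of $k$ modulo $q_1$ and modulo $q_2$ are both prime to $p$.

**Theorem 1.** *Let $k$ be a real quadratic field, and let $p$ be an odd prime that is inert in $k$ and does not divide its class number. Let $S=\{q_1,\dots,q_r\}$ be a set of $r\ge3$ primes, inert in $k$, with $q_i\equiv-1 \pmod p$ and $q_i^2\not\equiv1\pmod{p^2}$. Then $\mathcal X_S(k_\infty)$ is not a free pro-$p$ group.*

Our argument proves a more general statement.

**Theorem 2.** *Let $p$ be any prime and $k$ a totally real field with $X(k_\infty)=0$. Let $\Sigma$ be a set of $r\ge3$ finite primes of $k_\infty$ not above $p$. If $d(\mathcal X_\Sigma(k_\infty))\ge r-1$, then $\mathcal X_\Sigma(k_\infty)$ is not free.*

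The next two statements contain Itoh's other four theorems.

**Theorem 3** ([It, Theorem 1.4.1]). *Let $p$ be any prime and $k$ totally real. Let $L/k_\infty$ be a Galois extension unramified outside a finite set of prime numbers different from $p$. Suppose that $G=\operatorname{Gal}(L/k_\infty)$ is a finitely generated pro-$p$ group, either free with $d(G)\ge2$ or Demuškin with $d(G)\ge3$. Then $X(K_\infty)$ is infinite for some totally real number field $K$.*

**Theorem 4** ([It, Theorems 1.2.1, 1.2.2, 1.3.1]). *Let $k$ be imaginary quadratic and $p$ an odd prime that does not split in $k$. Let $K/k$ be unramified and cyclic of degree $p$, and let $F\subset K$ have degree $p$ over $\mathbb Q$.*

*(a) If $\mathcal X(k_\infty)$ is free, then $2\lambda(F)=(p-1)(\lambda(k)-1)$. In particular, it is not free if $2\lambda(F)\le(p-1)\lambda(k)-p$.*

*(b) Let $p=3$. If, for some $n$, the primes of $F_n$ above $3$ generate a subgroup of the class group of order divisible by $3$, then $\mathcal X(k_\infty)$ is not free.*

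*(c) If the $p$-class group of $k$ is cyclic, then $\lambda(k)=1$ if and only if $X(F_\infty)=0$.*

### Previous proofs and what is new

The only earlier proofs I know are Itoh's.

**Theorem 1.** Itoh takes the structure of $X_S(k_\infty)$ from [It14, It18]. He then constructs a large Kummer extension and measures its inertia groups with a lemma of Khare–Wintenberger and the Baker–Brumer theorem. He compares the result with the characteristic ideal of a $\{p,q_3\}$-ramified Iwasawa module. Controlling that ideal uses the Ferrero–Washington theorem, Iwasawa's theorem on $\mu$ in $p$-extensions, a non-vanishing result at $T=0$, and Iwasawa adjoints.

Of these inputs we keep only Baker–Brumer. We show that freeness would produce a single Kummer class, and that this class cannot exist.

Several ideas are borrowed. Passing to a cyclic extension ramified at two of the primes comes from [It]. Lemma 5 is a variant of [IMO, Theorem 3.1] and [It, Proposition 5.2.1]; see [Ja] for related rank formulas. From [IMO] we take the use of Baker–Brumer one character at a time, and the comparison of the Galois actions on Frobenius and on tame inertia.

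**Theorem 3.** Itoh sorts the primes into two types, constructs an auxiliary $\mathbb Z_p$-tower with a lemma of Kataoka, and estimates ranks along it. We count primes in one finite extension.

**Theorem 4.** Itoh's proof of (a) is already short; ours sharpens his rank count to an equality. In (b) we keep his class field theory step, which he credits to Hachimori. A fixed Frobenius element replaces the capitulation results of Greenberg and Ozaki. In (c), one central embedding problem replaces results of Lemmermeyer and Fukuda and a computation with cyclotomic units.

Besides the proofs, the new statements are Theorem 2, the removal of the ray class hypothesis in Theorem 1, and the equality in Theorem 4(a). No result of [It] is used.

## 2. Standard facts

We use class field theory, Kummer theory and the following textbook facts.

**(F1) Pro-$p$ groups** [NSW, Chapter III]. A set generates a finitely generated pro-$p$ group $G$ if it generates $G^{ab}$. If $G$ is free, every generating set contains a basis, and an open subgroup of index $N$ is free of rank $1+N(d(G)-1)$. If $G$ is Demuškin with $d(G)\ge2$, an open subgroup of index $N$ has a presentation with $2+N(d(G)-2)$ generators and one relation. In both cases $G$ is torsion-free.

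**(F2) Tame ramification.** Only finitely many primes of $k_\infty$ lie above a given prime number. In a pro-$p$ extension, an inertia group at a prime not above $p$ is a quotient of $\mathbb Z_p(1)$. Thus it is procyclic, and the decomposition group acts on it through the cyclotomic character.

**(F3) Iwasawa** [Wa, Proposition 13.22]. Suppose that $k$ has one prime above $p$, totally ramified in $k_\infty$. Then the $\operatorname{Gal}(k_\infty/k)$-coinvariants of $X(k_\infty)$ are isomorphic to the $p$-class group of $k$. If that group is trivial, then $X(k_\infty)=0$.

**(F4) Baker–Brumer** ([Br], [Wa, Theorem 5.29]). Fix $\overline{\mathbb Q}\subset\overline{\mathbb Q}_p$. The $p$-adic logarithms of multiplicatively independent algebraic numbers that are $p$-adic units are linearly independent over $\overline{\mathbb Q}$.

A finite extension $k_\infty(\theta)$ of $k_\infty$ equals $K_\infty$ for $K=k(\theta)$. If it is the fixed field of an open normal subgroup $U\subset\mathcal X_\Sigma(k_\infty)$, then $U=\mathcal X_\Sigma(K_\infty)$.

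We write $G_L$ for the absolute Galois group of a field $L$. All homomorphisms and cochains on Galois groups are continuous.

## 3. Proof of Theorems 1 and 2

**Lemma 5.** *Let $k\subset K$ be totally real number fields with $K_\infty/k_\infty$ abelian, and let $v\nmid p$ be a finite prime of $k_\infty$. If $X(K_\infty)=0$, then $Y=X_{\{v\}}(K_\infty)$ is finite.*

*Proof.* Put $H=K(\mu_{2p})$, and let $\mathfrak q$ be the prime of $k$ below $v$. After composing $k$ and $K$ with a high layer of $\mathbb Q_\infty$, we may assume that $K/k$ is abelian and that no prime above $\mathfrak q$ splits in $k_\infty/k$ or in $H_\infty/H$. Then $H$ is a CM field, $A=\operatorname{Gal}(H/k)$ is abelian, and $H_\infty=H(\mu_{p^\infty})$.

Since $X(K_\infty)=0$, the group $Y$ is generated by the finitely many inertia groups above $\mathfrak q$. By (F2), it is a finitely generated $\mathbb Z_p$-module on which $\operatorname{Gal}(H_\infty/H)$ acts through the cyclotomic character.

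Suppose that $Y$ is infinite, and choose a nonzero homomorphism $Y\to\mathbb Q_p(1)$. The image of $G_{H_\infty}$ in $Y$ has finite index. We therefore obtain a nonzero homomorphism
$$f:G_{H_\infty}\longrightarrow\mathbb Q_p(1)$$
that is $\operatorname{Gal}(H_\infty/H)$-equivariant and unramified outside $\mathfrak q$.

*Step 1: $f$ is a Kummer class.* Let $L$ be $H$ or a completion $H_{\mathfrak p}$ with $\mathfrak p\mid p$. A generator of $\Gamma_L=\operatorname{Gal}(L(\mu_{p^\infty})/L)\cong\mathbb Z_p$ acts on $\mathbb Q_p(1)$ by a scalar different from $1$. Hence $H^i(\Gamma_L,\mathbb Q_p(1))=0$ for all $i$. Kummer theory and inflation–restriction give
$$\widehat{L^\times}\otimes_{\mathbb Z_p}\mathbb Q_p=H^1(L,\mathbb Q_p(1))\xrightarrow{\ \sim\ }\operatorname{Hom}_{\Gamma_L}\bigl(G_{L(\mu_{p^\infty})}^{ab},\mathbb Q_p(1)\bigr),\tag{1}$$
where the hat denotes $p$-adic completion.

Let $x$ correspond to $f$ for $L=H$. It is unramified outside $p\mathfrak q$. Since the class group of $H$ is finite, $x$ lies in $\mathcal O_H[1/p\mathfrak q]^\times\otimes\mathbb Q_p$. We write this space additively.

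*Step 2: $x$ is trivial at each $\mathfrak p\mid p$.* The restriction of $f$ to $G_{H_{\mathfrak p}(\mu_{p^\infty})}$ factors through the unramified quotient. The group $\Gamma_{H_{\mathfrak p}}$ acts trivially on that quotient and fixes no nonzero element of $\mathbb Q_p(1)$. So the restriction is zero, and by (1) the image of $x$ in $\widehat{H_{\mathfrak p}^\times}\otimes\mathbb Q_p$ is zero.

In particular, the valuations of $x$ above $p$ vanish. Thus $x\in E\otimes\mathbb Q_p$, where $E=\mathcal O_H[1/\mathfrak q]^\times$. Extend the $p$-adic logarithm linearly to $\log:E\otimes\overline{\mathbb Q}_p\to\overline{\mathbb Q}_p$. Local triviality at all $\mathfrak p\mid p$ also gives
$$\log(\sigma x)=0\qquad\text{for all }\sigma\in A.\tag{2}$$

*Step 3: $x$ comes from the conjugates of one number.* A complex conjugation $c$ lies in $G_{K_\infty}$, so it acts trivially on $Y$. It acts as $-1$ on $\mathbb Q_p(1)$. Hence $cx=-x$.

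Let $\alpha\in E$ generate a positive power of one prime of $H$ above $\mathfrak q$. Since $A$ permutes these primes transitively, $E\otimes\mathbb Q$ is spanned by the units of $H$ and the conjugates of $\alpha$. As $H$ is CM, $1-c$ kills $\mathcal O_H^\times\otimes\mathbb Q$. Therefore
$$x=\tfrac12(1-c)x\in\mathbb Q_p[A]\,\alpha .$$

*Step 4: the contradiction.* Since $x\neq0$, some character $\psi$ of $A$ has $e_\psi x\ne0$, where $e_\psi\in\overline{\mathbb Q}[A]$ is its idempotent. By Step 3, $e_\psi x$ is a nonzero scalar multiple of $e_\psi\alpha$. So $e_\psi\alpha$ is a nonzero element of $E\otimes\overline{\mathbb Q}$, and $\log(e_\psi\alpha)=0$ by (2). But (F4) says that $\log$ is injective on $E\otimes\overline{\mathbb Q}$. ∎

**Proof of Theorem 2.** Write $G=\mathcal X_\Sigma(k_\infty)$ and $\Sigma=\{v_1,\dots,v_r\}$. Let $t_i$ generate an inertia group above $v_i$. The $t_i$ generate $G$, because $X(k_\infty)=0$. By Lemma 5 with $K=k$, the group
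$$G^{ab}/\langle t_i: i\ne2\rangle=X_{\{v_2\}}(k_\infty)\tag{3}$$
is finite.

Suppose that $G$ is free. Finiteness of (3) gives $d(G)\le r-1$, so $d(G)=r-1$. Renumber the primes so that $t_2,\dots,t_r$ is a basis, and write $t_1=\sum_{i\ge2}a_it_i$ in $G^{ab}$. The group (3) is finite for every numbering, and it now equals $\mathbb Z_p/a_2\mathbb Z_p$. Hence $a_2\neq0$. Choose a root of unity $\zeta$, of $p$-power order $m$, with $\zeta^{a_2}\ne1$.

The affine maps $z\mapsto\zeta^jz+b$ with $b\in\mathbb Z_p[\zeta]$ form a pro-$p$ group. By freeness, there is a homomorphism $\rho$ from $G$ to this group with
$$\rho(t_2):z\mapsto\zeta z,\qquad \rho(t_3):z\mapsto z+1,\qquad \rho(t_i)=1\quad(i\ge4).$$
Let $U$ be the subgroup of elements acting by translations. Its fixed field $K_\infty$ is totally real and cyclic of degree $m$ over $k_\infty$.

As a closed normal subgroup of $G$, the group $U$ is generated by $t_2^m,t_3,\dots,t_r$. Thus $U$ is generated by its inertia subgroups, and $X(K_\infty)=0$.

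For $i\ne3$, the map $\rho(t_i)$ has finite order. For $i=1$, this holds because its multiplier $\zeta^{a_2}$ is a root of unity different from $1$. The group of translations is abelian and torsion-free. So $\rho|_U$ kills every inertia subgroup above $v_i$ for $i\neq3$, and factors through $X_{\{v_3\}}(K_\infty)$. Its image contains $z\mapsto z+1$ and is therefore infinite. This contradicts Lemma 5. ∎

**Proof of Theorem 1.** By (F3), $X(k_\infty)=0$. The prime $q_i\mathcal O_k$ has norm $q_i^2$, which topologically generates $1+p\mathbb Z_p$. It is therefore inert in $k_\infty$, and exactly $r$ primes of $k_\infty$ lie above $S$.

The group $(\mathcal O_k/q_1\cdots q_r)^\times$ has $p$-rank $r$, while $\mathcal O_k^\times\otimes\mathbb Z_p\cong\mathbb Z_p$. So the ray class group modulo $q_1\cdots q_r$ has $p$-rank at least $r-1$. The ray class field is unramified at $p$, hence linearly disjoint from $k_\infty$ over $k$. Thus $d(\mathcal X_S(k_\infty))\ge r-1$, and Theorem 2 applies. ∎

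## 4. Proof of Theorem 3

Let $v_1,\dots,v_s$ be the primes of $k_\infty$ that ramify in $L$, and choose inertia groups $I_1,\dots,I_s\subset G$ above them. These groups are infinite, since $G$ is torsion-free. So there is an open normal subgroup $U$ with $[I_j:I_j\cap U]\ge s$ for every $j$. Let $N$ be its index and $K_\infty$ its fixed field, which is totally real.

Each $v_j$ has ramification index at least $s$ in $K_\infty$, so at most $N/s$ primes lie above it. Hence at most $N$ primes of $K_\infty$ ramify in $L$; this also holds if $s=0$. Their inertia groups in $U^{ab}$ are procyclic.

By (F1), $U^{ab}$ has $\mathbb Z_p$-rank at least $N+1$. Its quotient by these inertia groups is therefore infinite, and it is a quotient of $X(K_\infty)$. ∎

## 5. Proof of Theorem 4

Put $G=\mathcal X(k_\infty)$, $U=\mathcal X(K_\infty)$ and $\lambda=\lambda(k)$, so that $[G:U]=p$. Like Itoh, we use the classical fact that $G^{ab}\cong\mathbb Z_p^\lambda$ for imaginary quadratic $k$ and odd $p$ [Wa, Theorem 7.15 and Proposition 13.28]. In particular $\lambda\ge1$.

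Complex conjugation acts as $-1$ on the class group of $k$. It also acts as $-1$ on $G^{ab}$, since $X(\mathbb Q_\infty)=0$. Thus
$$\operatorname{Gal}(K_\infty/\mathbb Q_\infty)=\operatorname{Gal}(K/\mathbb Q)=\langle\sigma,\tau\rangle$$
is dihedral, where $\sigma$ has order $p$ and $\tau$ is the involution fixing $F$. As $p$ is odd,
$$X(F_\infty)\cong(U^{ab})^{\tau=1}.\tag{4}$$

**(a)** If $G$ is free, then $V=U^{ab}\otimes\overline{\mathbb Q}_p$ has dimension $1+p(\lambda-1)$. Since $G/U$ is cyclic, the $\sigma$-coinvariants of $U^{ab}$ are $U/[G,G]$, which has index $p$ in $G^{ab}$. So $V^{\sigma=1}$ has dimension $\lambda$, and $\tau$ acts on it as $-1$.

The other eigenspaces of $\sigma$ are exchanged in pairs by $\tau$. By (4),
$$2\lambda(F)=\dim V-\lambda=(p-1)(\lambda-1).\qquad∎$$

**(b)** The prime of $k$ above $3$ has principal square, so it splits in $K$. Hence $F$ has two primes $\mathfrak p,\mathfrak p'$ above $3$, of local degrees $1$ and $2$. Both are totally ramified in $F_\infty$.

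Put $Z=X(F_\infty)$, and let $\gamma$ generate $\operatorname{Gal}(F_\infty/F)$. The Frobenius elements in $Z$ of the two primes above $3$ are fixed by $\gamma$. They map to the $3$-parts of the classes of the corresponding primes of $F_n$. By hypothesis one of them is nonzero, so $\gamma-1$ is not injective on $Z$.

The field corresponding to $Z/(\gamma-1)Z$ is abelian over $F$. In its Galois group over $F$, the inertia group of $\mathfrak p'$ is a complement to $Z/(\gamma-1)Z$. So $Z/(\gamma-1)Z$ is the group of an abelian pro-$3$ extension of $F$ unramified outside $\mathfrak p$. This group is finite by class field theory, because a unit of $F$ of infinite order topologically generates an open subgroup of $\mathcal O_{F_{\mathfrak p}}^\times=\mathbb Z_3^\times$.

If $G$ were free, then $Z$ would be a free $\mathbb Z_3$-module of finite rank, by (F1) and (4). An endomorphism of such a module with finite cokernel is injective. This is a contradiction. ∎

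For (c) we use the lifting lemma of the Scholz–Reichardt method [Se, §2.1].

**(F5)** *Let $\widetilde\Phi\to\Phi$ be a central extension of finite groups with kernel of odd prime order $p$, and let $\rho:G_{\mathbb Q}\to\Phi$ be a homomorphism. Suppose that lifts of $\rho|_{G_{\mathbb Q_\ell}}$ to $\widetilde\Phi$ are given for all primes $\ell$, almost all of them unramified. Then $\rho$ has a lift that agrees with each given lift on the inertia group.*

(The obstruction lies in $H^2(\mathbb Q,\mathbb Z/p)\hookrightarrow\operatorname{Br}\mathbb Q(\mu_p)$ and vanishes locally, hence globally. A twist by a Dirichlet character then corrects the lift on inertia.)

**(c)** If $\lambda=1$, then $G\cong\mathbb Z_p$. So $\tau$ acts as $-1$ on $U$, and $X(F_\infty)=0$ by (4).

Now let $\lambda\ge2$. Put $X=G^{ab}$ and $T=\gamma-1$, where $\gamma$ generates $\operatorname{Gal}(k_\infty/k)$. By (F3), $X/TX$ is cyclic, so $X/pX\cong\mathbb F_p[T]/(T^\lambda)$. Thus $W=X/(p,T^2)X$ is a plane over $\mathbb F_p$. Since $\gamma$ acts trivially on $G/U$, the image of $U$ in $W$ is the line $TW$.

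Let $M/k_\infty$ be the extension with group $W$; it is Galois over $\mathbb Q$. The image $P$ of $\operatorname{Gal}(k_\infty/\mathbb Q)$ in $\mathrm{GL}(W)$ is generated by $-1$ and the unipotent element $\gamma$. Hence $P\subset\mathrm{SL}(W)$.

A decomposition group $D\subset\operatorname{Gal}(M/\mathbb Q)$ at $p$ surjects onto $\operatorname{Gal}(k_\infty/\mathbb Q)$. It centralizes $D\cap W$, because $D\cap W$ embeds in the Galois group of the residue field extension. But some element of $D$ acts as $-1$ on $W$, so $D\cap W=0$. We obtain
$$\rho:G_{\mathbb Q}\to\operatorname{Gal}(M/\mathbb Q)=W\rtimes D\to W\rtimes P .$$

At every ramified prime, some decomposition group maps into $P$. At $p$ this holds by construction. At any other ramified prime, the image of inertia has order $2$. It is then conjugate to $\{\pm1\}\subset P$, whose normalizer is $P$.

Let $\widetilde W=W\times\mathbb F_p$ be the Heisenberg group, with
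$$(w,a)(w',a')=(w+w',\,a+a'+\det(w,w')).$$
The group $P$ acts on $\widetilde W$ through the first coordinate. The map $\widetilde W\rtimes P\to W\rtimes P$ is a central extension by $\mathbb F_p$, split over $P$. Use this splitting to lift $\rho$ at the ramified primes, and lift Frobenius at the others. By (F5), there is a global lift $\widetilde\rho$ under which the image of every inertia group meets $\widetilde W$ trivially.

The restriction of $\widetilde\rho$ to $G_{k_\infty}$ takes values in $\widetilde W$, so it is unramified and gives a homomorphism $G\to\widetilde W$. This map is onto, since it is onto $W$ and commutators generate the central subgroup $\mathbb F_p$. It sends $U$ onto the abelian group $TW\times\mathbb F_p$.

The involution $\tau$ acts on this quotient of $U^{ab}$ by conjugation, and so fixes the central subgroup $\mathbb F_p$. As $p$ is odd, $(U^{ab})^{\tau=1}\ne0$. By (4), $X(F_\infty)\neq0$. ∎
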